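# The Comparison Count of Optimal Multi-Pivot Quicksort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comparison-optimal quicksort with $k$ pivots makes $\alpha_k n\ln n+O(n)$ comparisons on average. The coefficient $\alpha_k$ has been computed for $k\le6$ and is known to tend to $1/\ln2$. We prove that
$$\alpha_k=\frac1{\ln 2}+\frac{\Phi(\log_2(k+1))+o(1)}{\ln k},$$
where $\Phi$ is continuous and periodic with $0.1<\Phi<0.53$. Hence $k$ optimally used pivots are worth only as much as the median of $\Theta(\log k)$ elements. Median-of-$k$ quicksort is better for every odd $k\ge25$. For each fixed $k$ we expand the partitioning cost with error $O(1/n)$ and give the logarithmic term explicitly, which answers a question of Aumüller, Dietzfelbinger, and Klaue. We deduce that an expansion of the sorting cost conjectured by Holmgren et al. holds for $k\le6$ and fails in general for every $k\ge7$. Finally, we prove the conjecture that the extremal comparison tree minimizes the sum of comparisons and scanned elements.

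## 1. Introduction

A partitioning step of $k$-pivot quicksort sorts $k$ elements, the pivots, and distributes the other elements among the $k+1$ groups between them. The groups are then sorted recursively. The group of an element is found by a search in a *comparison tree*, a binary search tree on the pivots. The algorithm may choose a new tree for each element, and so it can adapt to the group sizes seen so far. This paper studies how many comparisons the best such algorithm needs on a random permutation.

### 1.1 History and Related Work

Hennequin [1991] analyzed multi-pivot quicksort with fixed trees. Aumüller and Dietzfelbinger [2016] found the optimal leading term for two pivots, and Aumüller et al. [2019] gave an exact analysis of that case.

Our starting point is the paper of Aumüller, Dietzfelbinger, and Klaue [2016], cited as [ADK]. They consider a strategy $\mathcal O_k$, which is told the group sizes in advance, and a counting strategy $\mathcal C_k$, which is not. They show that the two partitioning costs differ by $O(n^{11/12})$ and ask for a tighter bound. They also ask for an analytic treatment of the optimal leading coefficient $\alpha_k$. Their experiments suggest that classical quicksort with the median of $k$ elements is better from $k=7$ on.

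The strongest results we know for general $k$ are due to Holmgren, Ischebeck, Krenn, Lesny, and Neininger [2025], cited as [HIKLN]. They show that the optimal strategy costs $O(\log^2n)$ more per partitioning step than always using the tree that is best for the pivots. They prove that the sorting cost is $\alpha_kn\ln n+\beta_kn+o(n)$, and they list $\alpha_k$ for $k\le6$. They also show $\alpha_k\to1/\ln2$; their argument gives $0\le\alpha_k-1/\ln2=O(1/\log k)$. For $k\le4$ they quote from work of Heuberger and Krenn the expansion
$$\mathrm E(C_n)=\alpha_kn\ln n+\beta_kn+\delta_k\ln n+\epsilon_k+O(1/n)\tag{1}$$
of the sorting cost, and they conjecture it for all $k$.

### 1.2 Contributions

Let $H_n$ be the $n$th harmonic number, and let $\gamma_k=(H_{k+1}-1)\alpha_k$ be the leading coefficient of the partitioning cost.

(i) We determine how $\alpha_k$ approaches the information-theoretic bound (Theorem 6.1):
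$$\alpha_k=\frac1{\ln2}+\frac{\Phi(\log_2(k+1))+O(k^{-1/2}\log^{5/2}k)}{H_{k+1}-1}.$$
The function $\Phi$ is continuous, has period 1, and lies between $0.1018$ and $0.53$. The lower bound holds in an explicit form for finite $k$. It proves the experimental observation of [ADK] for all odd $k\ge25$ (Theorem 7.1).

(ii) We show that the optimal strategy and $\mathcal C_k$ have partitioning cost $\gamma_kn+c_k\ln n+O(1)$, while $\mathcal O_k$ has cost $\gamma_kn-c_k\ln n+O(1)$ (Theorem 3.1). Here
$$c_k=\binom{k+1}2(\gamma_k-\gamma_{k-1})-\frac{k+3}4.\tag{2}$$
So the true gap between $\mathcal C_k$ and $\mathcal O_k$ is $2c_k\ln n+O(1)$.

(iii) We expand the sorting cost for every $k$, with $\delta_k=\alpha_k-c_k/k$ (Theorem 4.1). Expansion (1) holds for $k\le6$. For $k\ge7$ there are additional oscillating terms. They depend on how short lists are sorted, and they refute (1) as a general statement.

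(iv) We prove the conjecture of [ADK] that, with freely chosen pivot ranks, the extremal tree minimizes comparisons plus scanned elements (Theorem 8.1).

We do not obtain a closed form for $\alpha_k$, and we do not decide whether $\Phi$ is constant. The comparison with median-of-$k$ stays open for odd $k$ from 7 to 23.

### 1.3 Outline

Section 2 describes what happens to an optimal tree when a weight is set to zero. This yields the logarithmic term in Section 3, which Section 4 carries through the recursion. Section 5 bounds from below the loss caused by the order of the leaves. Sections 6 and 7 treat large $k$ and median sampling. Section 8, which is independent of the rest, deals with the extremal tree.

## 2. Setup and Groundwork

Put $N=k+1$ and number the groups $1,\dots,N$. For a comparison tree $\lambda$, let $d_i(\lambda)$ be the depth of its $i$th leaf. For weights $w\in\mathbb R_{\ge0}^N$ define
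$$\operatorname{cost}^\lambda(w)=\sum_id_i(\lambda)w_i,\qquad \operatorname{opt}(w)=\min_\lambda\operatorname{cost}^\lambda(w).$$
Call $w$ *generic* if its entries are linearly independent over $\mathbb Q$. Then the optimal tree is unique. We write $d_i(w)$ for its leaf depths, so $d_i(w)=\partial\operatorname{opt}(w)/\partial w_i$.

Let $X_1,X_2,\dots$ be independent exponential variables with mean 1. The vector $D=(X_1,\dots,X_N)/\sum_{i\le N}X_i$ is uniform on the simplex and independent of the sum. Set
$$\gamma_k=\mathrm E\operatorname{opt}(D),\qquad W_N=\mathrm E\operatorname{opt}(X_1,\dots,X_N)=N\gamma_k,\qquad\alpha_k=\frac{\gamma_k}{H_N-1}.$$
The mean binary entropy of $D$ is $(H_N-1)/\ln2$. We call $R_k=\gamma_k-(H_N-1)/\ln2$ the *redundancy*. Thus
$$\alpha_k=\frac1{\ln2}+\frac{R_k}{H_N-1}.\tag{3}$$
From [HIKLN, Table 1] we take
$$W_2=2,\quad W_3=\tfrac92,\quad W_4=\tfrac{133}{18},\quad W_5=\tfrac{2384}{225},\quad W_6=\tfrac{36469}{2592}.\tag{4}$$

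**Lemma 2.1.** *Let $N\ge2$ and $w_i=0$, and let $w'$ be $w$ without its $i$th entry. Then $\operatorname{opt}(w)=\operatorname{opt}(w')+\min(w_{i-1},w_{i+1})$, where a missing neighbor is ignored.*

*Proof.* Deleting leaf $i$ from a tree lifts its sibling subtree by one level. That subtree contains leaf $i-1$ or leaf $i+1$, which gives "$\ge$". For "$\le$", take an optimal tree for $w'$ and make $i$ the sibling of its lighter neighbor. ∎

The second part of the next lemma rests on the monotonicity of roots due to Knuth [1971]. We include the short proof.

**Lemma 2.2.** *Let $N\ge2$.*

*(a) The mean of $d_i(X_1,\dots,X_N)$ is $W_N-W_{N-1}-1$ for $i\in\{1,N\}$, and $W_N-W_{N-1}-\frac12$ otherwise.*

*(b) The sequence $(W_N)_{N\ge1}$ is convex.*

*Proof.* (a) Integration by parts gives $\mathrm EF(X_i)=F(0)+\mathrm EF'(X_i)$ for Lipschitz $F$. Apply this to $\operatorname{opt}$ as a function of its $i$th weight and use Lemma 2.1. The minimum of two of the $X_j$ has mean $1/2$.

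(b) By (a), it suffices to show $d_1(w_1,\dots,w_N)\ge d_1(w_1,\dots,w_{N-1})$ for generic $w$. We prove this and its mirror image by induction on $N$. The case $N=2$ is clear.

Let $N\ge3$. Let $J$ and $J'$ be the numbers of leaves in the left subtrees of the optimal trees for $N$ and $N-1$ weights. Put
$$\varphi_j(x)=\operatorname{opt}(w_1,\dots,w_j)+\operatorname{opt}(w_{j+1},\dots,w_{N-1},x),$$
so that $J$ minimizes $\varphi_j(w_N)$.

Let $j<J'$. Lemma 2.1 and the choice of $J'$ give $\varphi_j(0)>\varphi_{J'}(0)$. The derivative of $\varphi_j-\varphi_{J'}$ is a difference of two depths of the last leaf. It is nonnegative almost everywhere by the mirror image of the induction hypothesis. Hence $J\ge J'$. By induction,
$$d_1(w_1,\dots,w_N)=1+d_1(w_1,\dots,w_J)\ge1+d_1(w_1,\dots,w_{J'})=d_1(w_1,\dots,w_{N-1}).\qquad∎$$

## 3. The Average Comparison Count for Partitioning

In this section and the next, $k\ge2$ is fixed and implied constants may depend on it. Let $P_n$ count the comparisons between pivots and other elements in one partitioning step on $n$ elements.

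Suppose that $i$ elements have been classified, and let $a$ be their vector of group counts. These elements and the pivots form a random permutation. So $a$ is uniform among the nonnegative integer vectors with sum $i$. Given the past, the next element belongs to group $h$ with probability $(a_h+1)/(i+N)$.

An optimal strategy, which we call $\mathcal L_k$, therefore uses a tree that is optimal for $a+\mathbf 1$ (see [HIKLN, Section 3]). Strategy $\mathcal C_k$ uses a tree that is optimal for $a$. Strategy $\mathcal O_k$ uses a tree that is optimal for the counts of the elements not yet classified. Ties are broken arbitrarily.

**Theorem 3.1.** *The number $c_k$ in (2) is positive. With a constant $b$ that depends on the strategy,*
$$\mathrm E(P_n)=\begin{cases}\gamma_kn+c_k\ln n+b+O(1/n)&\text{for }\mathcal L_k\text{ and }\mathcal C_k,\\ \gamma_kn-c_k\ln n+b+O(1/n)&\text{for }\mathcal O_k.\end{cases}$$

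Let $U(M)$ be the average of $\operatorname{opt}(a)/M$ over the positive integer vectors $a$ of length $N$ with sum $M$. Let $V(M)$ be the same average over the nonnegative ones.

**Lemma 3.2.** *We have $U(M)=\gamma_k+c_k/M+O(M^{-2})$ and $V(M)=\gamma_k-c_k/M+O(M^{-2})$.*

*Proof.* The coordinates of $x\in[0,M]^k$ cut $[0,M]$ into $N$ gaps. Let $F(x)$ be the value of $\operatorname{opt}$ on these gaps. The function $F$ is $O(1)$-Lipschitz. It is affine on each cell of a hyperplane arrangement, which is a fixed arrangement scaled by $M$.

Choose $x$ uniformly, and round its coordinates to the nearest integers to get $z$. With probability $1-O(1/M)$, the unit cube centered at $z$ lies inside $[0,M]^k$ and inside one cell. In that case $\mathrm E(F(x)\mid z)=F(z)$. In all cases $|F(x)-F(z)|=O(1)$. Hence
$$\mathrm EF(z)/M=\gamma_k+O(M^{-2}).$$

We now split according to the zero gaps of $z$. If there is none, the gaps form a uniform positive vector with sum $M$. Two or more zero gaps occur with probability $O(M^{-2})$.

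Let $E_i$ be the event that gap $i$ is the only zero gap. It comprises $\binom{M-1}{k-1}$ gap vectors. Each has probability $k!/(2M^k)$, because either two coordinates coincide or one is rounded to an endpoint. Thus $\Pr(E_i)=k/(2M)+O(M^{-2})$.

Given $E_i$, the other $k$ gaps form a uniform positive vector with sum $M$. By Lemma 2.1 and a Riemann sum estimate, the conditional mean of $F(z)/M$ is $m_i+O(1/M)$, where
$$m_1=m_N=\gamma_{k-1}+\frac1k,\qquad m_i=\gamma_{k-1}+\frac1{2k}\quad(1<i<N).$$
Therefore
$$\gamma_k=U(M)+\frac k{2M}\sum_i\bigl(m_i-U(M)\bigr)+O(M^{-2}).$$
This shows first that $U(M)=\gamma_k+O(1/M)$. Since $\frac k2\sum_i(\gamma_k-m_i)=c_k$, it then gives the formula for $U$.

For a uniform nonnegative vector the conditional distributions are the same, but $\Pr(E_i)=k/M+O(M^{-2})$. So $V(M)=U(M)-2c_k/M+O(M^{-2})$. ∎

*Proof of Theorem 3.1.* Strategy $\mathcal L_k$ has cost $\sum_{M=N}^nU(M)$. When $r$ elements remain, their count vector $a$ is uniform among the nonnegative vectors with sum $r$, and $\mathcal O_k$ pays $\operatorname{opt}(a)/r$ on average for the next one. So $\mathcal O_k$ has cost $\sum_{r=1}^{n-k}V(r)$. Lemma 3.2 gives both formulas.

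After $i$ classifications, $\mathcal C_k$ uses a tree $\lambda$ that is optimal for $a$. Its expected loss against $\mathcal L_k$ in this step is
$$\frac{\operatorname{cost}^\lambda(a+\mathbf 1)-\operatorname{opt}(a+\mathbf 1)}{i+N}.$$
The numerator is $O(1)$. It vanishes unless $a$ is within distance $O(1)$ of a hyperplane on which two trees tie, and this has probability $O(1/i)$. So the losses are $O(i^{-2})$, and they sum to a constant plus $O(1/n)$.

Finally, Lemma 2.2(a) and $W_N=\sum_i\mathrm E(X_id_i)$ give
$$\sum_i\mathrm E\bigl((1-X_i)d_i\bigr)=N(W_N-W_{N-1})-\frac{N+2}2-W_N=2c_k.$$
Since $\operatorname{opt}$ is concave, $d_i$ is nonincreasing in $X_i$. Given the other weights, each summand is therefore the covariance of two nonincreasing functions of $X_i$, and is nonnegative. The first is positive, because $d_1\ge2$ for small $X_1$ and $d_1=1$ for large $X_1$. ∎

For example, $c_2=1/4$, $c_3=7/12$, and $c_4=218/225$.

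## 4. From Partitioning Cost to Sorting Cost

Fix methods for sorting the pivots and for sorting lists with fewer than $k$ elements. Let $C_n$ be the total comparison count with strategy $\mathcal L_k$. Put
$$p(z)=z(z+1)\cdots(z+k-1),$$
and let $Z_k$ be the set of nonreal roots of $p(z)=N!$ with positive real part.

**Theorem 4.1.** *Let $\delta_k=\alpha_k-c_k/k$. There are constants $\beta_k$, $\epsilon_k$, and $A_\rho$ such that*
$$\mathrm E(C_n)=\alpha_kn\ln n+\beta_kn+\delta_k\ln n+\epsilon_k+\sum_{\rho\in Z_k}A_\rho\binom{n+\rho-1}n+O\Bigl(\frac{\log n}n\Bigr).$$

*(a) If $k\le6$, then $Z_k$ is empty and the error is $O(1/n)$. So (1) holds.*

*(b) If $k\ge7$, then $Z_k$ is not empty. Keep everything fixed except the average cost of sorting a list of three elements. Then an expansion of the form (1) holds for at most one value of this cost.*

The analysis of [HIKLN] is stated for any reasonable way of sorting short lists. Three elements can be sorted with $8/3$ comparisons on average, or by making all 3 comparisons. By (b), at least one of the two resulting algorithms violates (1), for each $k\ge7$.

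The theorem gives $\delta_3=707/468$, which agrees with the value in [HIKLN]. We solve the recurrence by the standard method for $m$-ary search trees [Chern and Hwang 2001; Fill and Kapur 2005]. First we locate the roots.

**Lemma 4.2.** *The roots of $p(z)=N!$ are simple. The real roots are $2$ and, for even $k$, $-k-1$. The nonreal roots have real part less than 2. For $k\le6$ they all have negative real part, and for $k\ge7$ one has positive real part.*

*Proof.* The zeros of $p'$ lie in $[-k+1,0]$, where $|p|\le k!$. Outside this interval, $|p|$ is monotone on each side. This gives simplicity and the real roots. For nonreal $z$ with $\operatorname{Re}z\ge2$ we have $|p(z)|>p(2)=N!$.

In the closed first quadrant, $|p(z)|$ increases with both $\operatorname{Re}z$ and $\operatorname{Im}z$. So the level set $|p|=N!$ is a curve running up and to the left from $2$ to a point $\mathrm iy_k$. Along it, $\arg p$ increases continuously from 0 to
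$$\theta_k=\frac\pi2+\sum_{j=1}^{k-1}\arctan(y_k/j).$$
We must show that $\theta_k<2\pi$ for $k\le6$ and $\theta_k>2\pi$ for $k\ge7$. This is clear for $k\le4$.

Direct evaluation gives $|p(3.2\,\mathrm i)|>N!$ for $k=5,6$, and $|p(3.2\,\mathrm i)|<N!$ for $k=7$. The last inequality persists for larger $k$, since $|k+3.2\,\mathrm i|<k+2$. So $y_5,y_6<3.2<y_k$ for $k\ge7$. It remains to note that
$$\sum_{j=1}^5\arctan\frac{3.2}j<4.35<\frac{3\pi}2<4.83<\sum_{j=1}^6\arctan\frac{3.2}j.\qquad∎$$

*Proof of Theorem 4.1.* Define the *toll* of a sequence $(u_n)$ by $t_n=u_n$ for $n<k$ and
$$t_n=u_n-\frac N{\binom nk}\sum_{j=0}^{n-k}\binom{n-1-j}{k-1}u_j\qquad(n\ge k).$$
By the quicksort recurrence [ADK, Section 2] and Theorem 3.1, the toll of $\mathrm E(C_n)$ is
$$\gamma_k(n+1)+c_kH_n+\text{const}+O(1/n).$$

The sum in the definition is the coefficient of $z^{n-k}$ in $(1-z)^{-k}\sum_ju_jz^j$. Recall that $[z^n](1-z)^{-r-1}\ln\frac1{1-z}=\binom{n+r}r(H_{n+r}-H_r)$. It follows that, for $n\ge k$, the sequences $(n+1)(H_{n+1}-1)$, $H_n$, and $1$ have tolls
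$$(n+1)(H_N-1),\qquad -kH_n+NH_k,\qquad -k.$$
Hence, for a suitable constant, the sequence
$$u_n=\mathrm E(C_n)-\alpha_k(n+1)(H_{n+1}-1)+\frac{c_k}kH_n-\text{const}\tag{5}$$
has toll $O(1/n)$.

We next express any sequence through its toll. Let $T=\sum t_nz^n$, $Y=\sum(u_n-t_n)z^n$, and $\vartheta=(1-z)\,d/dz$. The definition of the toll says that $Y=O(z^k)$ and $(1-z)^kY^{(k)}=N!\,(Y+T)$. Equivalently, $(p(\vartheta)-N!)Y=N!\,T$.

Partial fractions give $Y=\sum_\rho\frac{N!}{p'(\rho)}Y_\rho$. Here $\rho$ runs over the roots in Lemma 4.2, and $Y_\rho$ solves $(\vartheta-\rho)Y_\rho=T$ with $Y_\rho(0)=0$. The coefficients of $Y_\rho$ satisfy $(n+1)y_{n+1}=(n+\rho)y_n+t_n$. Therefore
$$u_n=t_n+\sum_\rho\frac{N!}{p'(\rho)}\sum_{j<n}\frac{t_j}{j+1}\prod_{i=j+1}^{n-1}\frac{i+\rho}{i+1}.\tag{6}$$
The product is $O\bigl((n/(j+1))^{\operatorname{Re}\rho-1}\bigr)$. With $t_j=O(1/(j+1))$, the inner sum behaves as follows.

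- If $\operatorname{Re}\rho<0$, it is $O(1/n)$.
- If $\operatorname{Re}\rho=0$, it is $O(n^{-1}\log n)$.
- If $\operatorname{Re}\rho>0$, the product equals $h_n/h_{j+1}$, where $h_n=\binom{n+\rho-1}n\sim n^{\rho-1}/\Gamma(\rho)$. The series $\sum_jt_j/((j+1)h_{j+1})$ converges with tail $O(n^{-\operatorname{Re}\rho})$. So the inner sum is a constant times $h_n$, plus $O(1/n)$.

For $\rho=2$ we have $h_n=n+1$. Expanding the harmonic numbers in (5) proves the main formula. Part (a) follows from Lemma 4.2.

For (b), let $u_n$ be the difference of the sorting costs for two different values. Its toll is nonzero only at $n=3$. Let $\sigma$ be the largest value of $\operatorname{Re}\rho-1$ on $Z_k$, so $-1<\sigma<1$. By (6),
$$u_n=B(n+1)+n^\sigma\bigl(Q(\ln n)+o(1)\bigr),$$
where $B$ is a constant and $Q$ is a nonzero real trigonometric sum without constant term. So $Q(\ln n)$ has positive upper limit and negative lower limit. If both costs had the form (1), then $n^{-\sigma}(u_n-B(n+1))$ would have a limit in $[-\infty,\infty]$. This is a contradiction. ∎

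## 5. A Lower Bound on the Redundancy

From now on, implied constants are absolute.

**Theorem 5.1.** *We have $R_k\ge0.098+0.37/N$ for $N\ge6$, and $R_k\ge0.1018+0.37/N$ for $N\ge12$. In particular, $R_k>0.1$ for all $k\ge2$.*

We split the cost into pairs of a leaf and a level, as in the work of Larmore and Hirschberg [1990] on length-limited codes. We then find two separate losses. Depths must be integers, and a light leaf cannot be deeper than both of its neighbors.

*Proof.* Let $N\ge6$, and put $\tau_j=2^{-j}/\ln2$. Fix a value $w$ of $D$ and a tree. For $j\ge1$, let $G_j$ be the set of leaves of depth at least $j$.

Kraft's equality gives $\sum_{j\ge1}(N-|G_j|)\tau_j=\tau_0\sum_i2^{-d_i}=\tau_0$. Hence
$$\operatorname{cost}(w)+\tau_0=\sum_{j\ge1}\Bigl(\sum_{i\in G_j}w_i+\sum_{i\notin G_j}\tau_j\Bigr)=\sum_i\sum_{j\ge1}\min(w_i,\tau_j)+\sum_{j\ge1}L_j.\tag{7}$$
Here $L_j$ is the sum of $|w_i-\tau_j|$ over the leaves that are *misplaced* at level $j$. These are the leaves in $G_j$ with $w_i>\tau_j$ and the leaves outside $G_j$ with $w_i<\tau_j$.

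Error terms will be measured by
$$\pi_m=\prod_{j=1}^N\frac j{\sqrt{j^2+\chi^2m^2}},\qquad\varepsilon_N=\sum_{m\ne0}\pi_m,\qquad\text{where }\chi=\frac{2\pi}{\ln2}.$$

*The first sum in (7).* Let $\eta$ be the function of period 1 with $\eta(x)=2^x-x$ on $[0,1]$. Summing a geometric series gives
$$\sum_{j\ge1}\min(w_i,\tau_j)=w_i\log_2(\tau_0/w_i)+w_i\,\eta\bigl(\log_2(\tau_0/w_i)\bigr).$$
The mean value of $\eta$ is $\tau_0-\frac12$. For $m\ne0$, its $m$th Fourier coefficient has modulus $1/(2\pi|m|\sqrt{1+\chi^2m^2})$. Also, a beta integral gives
$$\mathrm E\sum_iD_i^{1-\mathrm i\chi m}=\prod_{j=2}^N\frac j{j-\mathrm i\chi m}.$$
So the mean of the first sum, less $\tau_0$, is at least
$$\frac{H_N-1}{\ln2}+\log_2\tau_0-\frac12-\frac{\varepsilon_N}{2\pi}.\tag{8}$$
Numerically, $\log_2\tau_0-\frac12=0.028766\ldots$

*The second sum in (7).* Fix $j$ and $y\in(0,\tau_j)$. Call leaf $i$ *light* if $w_i<\tau_j-y$ and *heavy* if $w_i>\tau_j+y$. Let $K_j(y)$ count the misplaced leaves that are light or heavy. Then $L_j\ge\int_0^{\tau_j}K_j(y)\,dy$.

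Call a leaf *isolated* if it is light and all its neighbors are heavy. Every leaf in $G_j$ has a neighbor in $G_j$, which lies in its sibling subtree. So if $i$ is isolated, one of $i-1,i,i+1$ is counted by $K_j(y)$. These triples are disjoint if we keep only the isolated $i$ for which $i-2$ is not isolated. Therefore
$$K_j(y)\ge\#\{i:i\text{ isolated}\}-\#\{i:i\text{ and }i+2\text{ isolated}\}.\tag{9}$$

Each event in (9) requires $l$ given leaves to be light and $h\ge1$ others to be heavy. We have $\Pr(D_i>x_i\text{ for }i\in I)=(1-\sum_{i\in I}x_i)_+^{N-1}$. With $y=v\tau_j$, inclusion–exclusion shows that the event has probability
$$\sum_{r=0}^l(-1)^r\binom lr(1-a_r\tau_j)_+^{N-1},\qquad a_r=r(1-v)+h(1+v)\ge1.$$

For $a\ge1$ we claim that
$$\Bigl|\sum_{j\ge1}\tau_j(1-a\tau_j)_+^{N-1}-\frac1{aN\ln2}\Bigr|\le\frac{\varepsilon_N}{aN\ln2}.$$
Indeed, the terms with $j\le0$ vanish, so we may sum over all integers $j$. The periodic function $x\mapsto\sum_{j\in\mathbb Z}2^{x-j}(1-2^{x-j})_+^{N-1}$ has Fourier coefficients
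$$\frac1{\ln2}\int_0^1t^{-\mathrm i\chi m}(1-t)^{N-1}\,dt,$$
of modulus $\pi_m/(N\ln2)$. This proves the claim.

Now integrate over $y$ and sum over $j$. Put
$$I(r,h)=\int_0^1\frac{dv}{r(1-v)+h(1+v)}=\frac1{h-r}\ln\frac{2h}{r+h},$$
with $I(h,h)=1/(2h)$. One event contributes $J/(N\ln2)$, with error at most $\varepsilon_NJ^*/(N\ln2)$, where
$$J=\sum_r(-1)^r\binom lrI(r,h),\qquad J^*=\sum_r\binom lrI(r,h).$$
The events in (9) are the following.

| Event | $(l,h)$ | Signed number | $J$ | $J^*$ |
|---|---|---|---|---|
| isolated end leaf | $(1,1)$ | $2$ | $0.193147$ | $1.193147$ |
| isolated inner leaf | $(1,2)$ | $N-2$ | $0.058892$ | $0.634256$ |
| pair at an end | $(2,2)$ | $-2$ | $0.021209$ | $1.171938$ |
| inner pair | $(2,3)$ | $-(N-4)$ | $0.007906$ | $0.818836$ |

The right side of (9) does not depend on the tree. Adding these contributions to (8), we obtain
$$R_k\ge0.10232+\frac{0.3718}N-2.31\,\varepsilon_N.$$

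The sequence $\varepsilon_N$ is decreasing. We have $\pi_1<0.000799$ for $N=6$ and $\pi_1<0.000104$ for $N=12$. For $|m|\ge2$ we use $\pi_m\le N!/(\chi|m|)^N$. This gives $\varepsilon_6<0.00166$ and $\varepsilon_{12}<0.00021$, and the two bounds follow. For $N=3,4,5$, the values (4) give $R_k>0.26$. ∎

## 6. The Leading Coefficient for Many Pivots

**Theorem 6.1.** *There is a continuous function $\Phi$ of period 1, with $0.1018\le\Phi<0.53$, such that*
$$R_k=\Phi(\log_2(k+1))+O(k^{-1/2}\log^{5/2}k).$$
*Moreover, $0.1<R_k<0.53$ for all $k\ge2$.*

We show that forcing the root to split the leaves evenly costs little. This needs the convexity from Lemma 2.2 and a concentration bound.

**Lemma 6.2.** *For $M\ge2$,*
$$\mathrm E\max_{j\le M}\bigl|\operatorname{opt}(X_1,\dots,X_j)-W_j\bigr|=O(\sqrt M\log^{5/2}M).$$

*Proof.* In an optimal tree, consider an inner node $v$ that has a grandparent. A single or double rotation lifts all leaves below $v$ by one level and lowers all leaves below its uncle by one level. Other depths do not change. So the uncle weighs at least as much as $v$, and the grandparent at least twice as much. Starting from the parent of leaf $i$, we get
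$$d_i(w)\le2\log_2\Bigl(\sum_hw_h\big/w_i\Bigr)+2.$$

Put $L=3\ln M$. On $[0,L]^j$, changing one weight therefore changes $\operatorname{opt}$ by at most
$$\int_0^L\bigl(2\log_2(ML/y)+2\bigr)\,dy=O(\log^2M).$$
Replacing each $X_i$ by $\min(X_i,L)$ changes all the costs by at most $M\sum_{i\le M}(X_i-L)_+$, which has mean $1/M$.

By the bounded differences inequality [McDiarmid 1989], each truncated cost deviates from its mean by more than $x$ with probability at most $2\exp(-\Omega(x^2/(M\log^4M)))$. A union bound over $j$ completes the proof. ∎

*Proof of Theorem 6.1.* Let $W(x)$ be the piecewise linear interpolation of $(W_N)$. Splitting at the root gives
$$\operatorname{opt}(X_1,\dots,X_M)=\sum_{i\le M}X_i+\min_{1\le j<M}\bigl(\operatorname{opt}(X_1,\dots,X_j)+\operatorname{opt}(X_{j+1},\dots,X_M)\bigr).$$
By Lemma 2.2(b), $\min_j(W_j+W_{M-j})=2W(M/2)$. Apply Lemma 6.2 to prefixes and to suffixes. We get
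$$0\le M+2W(M/2)-W(M)=O(\sqrt M\log^{5/2}M).$$
The middle expression is linear in $M$ between consecutive integers, so the estimate holds for all real $M\ge2$.

For $g(x)=W(x)/x-\log_2x$, it says that
$$0\le g(x)-g(2x)=O\bigl(x^{-1/2}\log^{5/2}(2x)\bigr).$$
Hence $g(2^{y+j})$ converges as $j\to\infty$, locally uniformly in $y$. The limit $P(y)$ is continuous and has period 1. Summing the differences gives
$$g(x)=P(\log_2x)+O\bigl(x^{-1/2}\log^{5/2}(2x)\bigr).$$

Let $\gamma_{\mathrm E}$ be Euler's constant, and put $\kappa=(1-\gamma_{\mathrm E})/\ln2<0.61$. Then
$$R_k=g(N)+\kappa-\frac{H_N-\ln N-\gamma_{\mathrm E}}{\ln2}.$$
The last fraction is positive and $O(1/N)$. So $\Phi=P+\kappa$ gives the asymptotic formula.

By (4), on $[3,4]$, $[4,5]$, and $[5,6]$ we have $g(x)=\text{const}-q/x-\log_2x$ with $q<4.2$, $q<5.5$, and $q<6.8$, respectively. In each case $x>q\ln2$, so $g$ decreases on $[3,6]$. Since $g(2x)\le g(x)$, it follows that $g\le g(3)<-0.084$ on $[3,\infty)$. This proves the upper bounds. The lower bounds follow from Theorem 5.1. ∎

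## 7. Comparison with Median Sampling

Let $s$ be odd and $M=s+1$. Classical quicksort with the median of $s$ elements has leading coefficient $\mu_s=1/(H_M-H_{M/2})$ [van Emden 1970].

**Theorem 7.1.**

*(a) For every odd $k\ge25$, we have $\mu_k<\alpha_k$.*

*(b) Let $k\ge2$. If $s+1\ge11(H_{k+1}-1)$, then $\mu_s<\alpha_k$. If $s+1\le1.7(H_{k+1}-1)$, then $\mu_s>\alpha_k$.*

*Proof.* We have
$$H_M-H_{M/2}=\ln2-\int_0^1\frac{x^M}{1+x}\,dx.$$
Since $2\sqrt x\le1+x\le2$, the integral lies between $1/(2M+2)$ and $1/(2M+1)$. Consequently,
$$\frac1{\ln2\,((2M+2)\ln2-1)}\le\mu_s-\frac1{\ln2}\le\frac1{\ln2\,((2M+1)\ln2-1)}.$$
The left side exceeds $0.91/M$ for all $M\ge2$. The right side is less than $1.1/M$ for $M\ge6$, and less than $1.05/M$ for $M\ge26$. Part (b) now follows from (3) and $0.1<R_k<0.53$.

For (a), by (3) and Theorem 5.1 it suffices that
$$0.1018N+0.37>1.05(H_N-1)\qquad\text{for }N\ge26.$$
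At $N=26$, the left side is $3.0168$ and the right side is less than $2.998$. From there on, the left side grows faster. ∎

## 8. Pivot Sampling and the Extremal Tree

We recall the model of [ADK, Section 8]. Pivots of any rank are available for free, so the relative group sizes can be chosen. One tree $\lambda$ is used for all elements, and the cost is the number of comparisons plus the number of scanned elements.

Put $m=\lceil N/2\rceil$ and $m'=N-m$. The rearrangement algorithm of [ADK] scans $\sigma_i$ cells per element of group $i$, where
$$(\sigma_1,\dots,\sigma_N)=(m,\dots,2,1,1,2,\dots,m').$$
They show that, for the best group sizes, the coefficient of $n\ln n$ is $-1/\ln x_\lambda$. Here $x_\lambda\in(0,1)$ solves
$$\sum_ix^{d_i(\lambda)+\sigma_i}=1.$$

The root of the *extremal tree* separates the first $m$ groups from the others. In each of its two subtrees the inner nodes form a path, with the outermost groups deepest. The following statement was conjectured in [ADK] and checked there for $k\le9$.

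**Theorem 8.1.** *For every $k$, the extremal tree minimizes $-1/\ln x_\lambda$.*

*Proof.* For $k=1$ there is only one tree, so let $k\ge2$. Let $x$ be the solution for the extremal tree. Define the *value* of a tree on consecutive groups as $\sum_ix^{d_i+\sigma_i}$. It is $x$ times the sum of the values of its two subtrees. We show that every tree on all groups has value at most 1. This gives $x_\lambda\ge x$, as required.

Let $Q_a$ be the value of the path tree on scan numbers $1,\dots,a$. Then $Q_1=x$ and $Q_a=x^2+x^2Q_{a-1}$. Thus
$$Q_a=Q-qx^{2a-2},\qquad\text{where }Q=\frac{x^2}{1-x^2}\text{ and }q=Q-x.$$
By definition, $x(Q_m+Q_{m'})=1$.

If $q\le0$, then $x+x^2\le1$ and all $Q_a\le x$. This would give $1\le2x^2<1$. So $q>0$, and $Q_a$ increases with $a$. It follows that $1\ge x(Q_1+Q_2)=x^2+x^3+x^4$, which is equivalent to $x+x^3\le1$. In particular, $x^2<1/2$ and $Q<1$.

For $1\le j<a$ we have
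$$xQ_j+x^{j+1}Q_{a-j}\le Q_a.\tag{10}$$
For $j=1$ this is an equality. For $j\ge2$, the right side minus the left side is
$$Q(1-x-x^{j+1})+q\bigl(x^{2j-1}+x^{2a-j-1}-x^{2a-2}\bigr)\ge0.$$
By (10) and induction, every tree on scan numbers $j+1,\dots,j+a$, or on their reversal, has value at most $x^jQ_a$.

We now show by induction on $a+b$ that every tree on scan numbers $(a,\dots,1,1,\dots,b)$ has value at most $x(Q_a+Q_b)$. This is immediate if the root separates the two ones. Otherwise, by symmetry, we may assume that the root lies after the $j$th group of the right part, with $1\le j<b$. The value divided by $x$ is then at most
$$x(Q_a+Q_j)+x^jQ_{b-j}\le xQ_a+Q_b+(1-x)x^jQ_{b-j}\le Q_a+Q_b.$$
Here we used (10) and $x^jQ_{b-j}\le x\le Q_a$. Taking $(a,b)=(m,m')$ finishes the proof. ∎

## 9. Conclusion

Optimal $k$-pivot quicksort loses between $0.1$ and $0.53$ comparisons per element against the entropy in each partitioning step, however large $k\ge2$ is. Its leading coefficient therefore approaches $1/\ln2$ only at rate $\Theta(1/\log k)$, whereas median sampling does so at rate $\Theta(1/k)$. For fixed $k$, the logarithmic terms of both the partitioning cost and the sorting cost are determined by $\gamma_k$ and $\gamma_{k-1}$.

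Several questions remain. We have no closed form for $\gamma_k$ or $\Phi$, and we do not know whether $\Phi$ is constant. We do not expect the error term in Theorem 6.1 to be sharp. Finally, the values (4) give $\alpha_k<\mu_k$ for $k=3$ and $k=5$, so Theorem 7.1 leaves open only the odd $k$ from 7 to 23. Each of these cases is a finite computation.
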